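\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\E}{\mathbb{E}}

\title{Connectivity for $H$-Linked Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is {\em $H$-linked} if it contains a subdivision of $H$ for every prescribed placement of the branch vertices. By a theorem of Thomas and Wollan, connectivity $10|E(H)|$ suffices when $H$ has no isolated vertex. We prove that, for some absolute constant $c>0$ and every $H$, connectivity $|V(H)|+|E(H)|+O(n^{1-c})$ suffices in graphs with $n$ vertices. Both leading terms are best possible. In particular, in dense graphs the connectivity needed is $(1/2+o(1))t^2$ for $H=K_t$ and $(2+o(1))k$ for $H=C_k$. The result follows from an asymptotically optimal version of Menger's Theorem for many pairs of sets. The same method proves Thomassen's conjecture on partitioning $(s+t+1)$-connected graphs, up to an additive error $O(n^{1-c})$.
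\end{abstract}

\section{Introduction}
Throughout, $G$ is a finite simple graph, and $H$ is a finite graph that may have parallel edges but no loops. We call $G$ {\em $H$-linked} if every injection $\varphi:V(H)\to V(G)$ extends to a subdivision of $H$ in $G$ with branch vertices $\varphi(v)$. When $H$ is the matching $kK_2$ these are the {\em $k$-linked} graphs, and when $H$ is the cycle $C_k$ they are the {\em $k$-ordered} graphs. Write $f(H)$ for the least connectivity that forces a graph to be $H$-linked. It is finite by work of Jung \cite{Jun} and of Larman and Mani \cite{LM}, and Liu, West and Yu \cite{LWY} raised the problem of determining it. Bollob\'as and Thomason \cite{BT} proved a linear bound. Their constant was lowered in \cite{KKY}, and then in the following result.

\begin{thm}[Thomas and Wollan, \cite{TW}]\label{thm:TW}
Every $10k$-connected graph is $k$-linked. Hence $f(H)\le 10|E(H)|$ if $H$ has no isolated vertex.
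\end{thm}

Sharp results have been obtained for graphs $H$ with few vertices. Jung \cite{Jun} proved that $f(2K_2)=6$, and Liu, Rolek and Yu \cite{LRY} proved that $f(H)=|E(H)|$ for connected $H$ on three vertices. The value is $7$ for the path $P_4$ (Ellingham, Plummer and Yu \cite{EPY}), for the cycle $C_4$ (McCarty, Wang and Yu \cite{MWY}), and for the kite (Stephens and Ye \cite{SY}). For general $H$, Kostochka and Yu \cite{KY} found sharp conditions on the minimum degree, which necessarily exceeds $|V(G)|/2$. Pfender \cite{Pf} studied combined degree and connectivity conditions.

In this paper, we ask how much connectivity is needed for an arbitrary $H$. Let $f(H,n)$ be the least $k$ such that every $k$-connected graph with at most $n$ vertices is $H$-linked. Thus $f(H)=\max_n f(H,n)$.

A lower bound comes from the following example, which is well known for matchings (see \cite{TW}). Let $H$ be simple, and delete the edges of a copy of $H$ from a complete graph on $|V(H)|+|E(H)|-1$ vertices. The resulting graph is not $H$-linked, since each deleted edge would need its own subdividing vertex. The two sides of a vertex cut span a complete bipartite subgraph of $H$, so together they have at most $2\Delta(H)$ vertices.

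\begin{obs}\label{obs}
If $H$ is a simple graph with at least one edge and $n\ge |V(H)|+|E(H)|$, then $f(H,n)\ge |V(H)|+|E(H)|-2\Delta(H)$.
\end{obs}

Our main result is a corresponding upper bound. In the next three theorems, $c$ and $C$ are suitable positive absolute constants.

\begin{thm}\label{thm:main}
For every $H$ and every $n$,
\[
f(H,n)\le |V(H)|+|E(H)|+Cn^{1-c}.
\]
\end{thm}

Put $N=|V(H)|+|E(H)|$. Observation~\ref{obs} and Theorem~\ref{thm:main} show that $f(H,n)=(1+o(1))N$ for all simple graphs $H$ with $\Delta(H)=o(N)$ and all $n$ with $N\le n\le N^{1+c}$. For example, in this range,
\[
f(K_t,n)=(\tfrac12+o(1))t^2\qquad\text{and}\qquad f(C_k,n)=(2+o(1))k,
\]
whereas Theorem~\ref{thm:TW} gives about $5t^2$ and $10k$. More generally, in this range the factor $10$ can be replaced by $1+o(1)$ whenever the average degree of $H$ tends to infinity.

We deduce Theorem~\ref{thm:main} from a statement about sets. An {\em $(A,B)$-path} is a path whose first vertex is in $A$ and whose last vertex is in $B$; it may consist of one vertex. By Menger's Theorem, connectivity $m$ gives $m$ disjoint paths between one pair of sets of size $m$. We show that almost the same connectivity allows each path to have its own pair of sets.

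\begin{thm}\label{thm:sets}
Let $G$ be a graph with at most $n$ vertices and connectivity at least $m+Cn^{1-c}$. Let $A_1,B_1,\ldots,A_m,B_m$ be subsets of $V(G)$, each of size at least $m+Cn^{1-c}$. Then $G$ has disjoint paths $P_1,\ldots,P_m$ such that each $P_i$ is an $(A_i,B_i)$-path.
\end{thm}

To obtain Theorem~\ref{thm:main}, let $X=\varphi(V(H))$. Apply Theorem~\ref{thm:sets} to $G-X$, with the pair $N(\varphi(u))\setminus X$, $N(\varphi(v))\setminus X$ for each edge $uv$ of $H$. Theorem~\ref{thm:sets} may be viewed as a vertex analogue of Huck's theorem \cite{Hu} that any $m$ pairs of vertices in an $(m+2)$-edge-connected graph can be joined by edge-disjoint paths.

The method has a second application. Thomassen \cite{Th} conjectured that the vertex set of every $(s+t+1)$-connected graph can be split into two parts inducing an $s$-connected and a $t$-connected graph. Hajnal \cite{Ha} proved that connectivity $4s+4t-13$ suffices for $s,t\ge3$, and Krone \cite{Kr} reduced this to about $3(s+t)$.

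\begin{thm}\label{thm:part}
Let $G$ be a graph with at most $n$ vertices and connectivity at least $s+t+Cn^{1-c}$. Then $V(G)$ has a partition $V_1\cup V_2$ such that $G[V_1]$ is $s$-connected and $G[V_2]$ is $t$-connected.
\end{thm}

These theorems say nothing when the connectivity is below $n^{1-c}$, so they do not determine $f(H)$ itself. We have not been able to remove the dependence on $n$. We conjecture that $f(H)\le(1+o(1))N$ as $N=|V(H)|+|E(H)|$ tends to infinity.

\section{Proofs of Theorems~\ref{thm:sets} and \ref{thm:part}}
We use two known rounding results. The intersection graph of a family of subtrees of a tree is chordal \cite{Ga}, and hence perfect. Moreover, pairwise intersecting subtrees have a common vertex. So the description of the stable set polytope of a perfect graph \cite{Ch} gives the first result.

\begin{thm}\label{thm:tree}
Let $Q_1,\ldots,Q_r$ be subtrees of a tree, not necessarily distinct. Let $q_1,\ldots,q_r\ge0$ satisfy $\sum_{i:\,v\in Q_i}q_i\le1$ for every vertex $v$. Then there is a random set $I\subseteq[r]$ such that the $Q_i$ with $i\in I$ are pairwise disjoint and $\Pr(i\in I)=q_i$ for all $i$.
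\end{thm}

\begin{thm}[Chekuri, Vondr\'ak and Zenklusen, \cite{CVZ}]\label{thm:CVZ}
Let $w$ be a fractional matching of a bipartite graph, and let $0<\gamma<1/2$. There is a random matching $M$ with $\Pr(e\in M)=(1-\gamma)w(e)$ for every edge $e$ and with the following property. If $Y=\sum_{e\in M}a_e$ with all $a_e\in[0,1]$, and if $\mu\ge\E Y$ and $0\le\delta\le1$, then
\[
\Pr\big(Y\ge(1+\delta)\mu\big)\le \exp(-\mu\gamma\delta^2/20).
\]
\end{thm}

From now on, $c>0$ is a sufficiently small constant, and the constants implicit in $O(c)$ are absolute. We may assume that $n$ is large in terms of $c$, because for bounded $n$ the theorems are vacuous once $C$ is large. Put
\[
\ell=\lceil n^c\rceil,\qquad g=\lceil n/\ell\rceil,\qquad d=n^{1/10},\qquad \tau=n^{-1/100}.
\]
We take $C$ large enough that $Cn^{1-c}\ge14g$.

\medskip
\noindent{\bf Definition.} A {\em cut} of a graph is an ordered partition $K=(L,S,R)$ of its vertex set, where edges between $L$ and $R$ are allowed. Its {\em left} and {\em right sides} are $L$ and $R$, its {\em middle} is $S$, and its {\em order} is $|S|$. An edge {\em crosses} $K$ if it joins $L$ to $R$, and $e(K)$ is the number of such edges. A set of edges crosses $K$ if one of its members does.
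\medskip

We shall allocate vertices at random, but they cannot be allocated independently. Consider two large cliques joined by a matching of size $k$. If each vertex is kept with probability $p$, then the connectivity drops to about $p^2k$ rather than $pk$; see \cite{CGK}. The two ends of a matching edge have to be kept together. Our main lemma says that all the edges needing this treatment can be taken from one forest with small components. It is proved in Section~\ref{sec:forest}.

\begin{lem}\label{lem:forest}
Let $G$ be a $\kappa$-connected graph with at most $n$ vertices, where $\kappa\ge13g$. Then there are a set $Z$ of at most $2g$ vertices and a spanning forest $F$ of $G-Z$ such that:

{\rm (i)} every component of $F$ has at most $\ell$ vertices;

{\rm (ii)} if $K$ is a cut of $G-Z$ of order less than $\kappa-8g$, both sides of $K$ have at least $g$ vertices, and $F$ does not cross $K$, then $e(K)>dn$.
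\end{lem}

For the rest of this section, fix $G$, $\kappa$, $Z$ and $F$ as in Lemma~\ref{lem:forest}. Put $k=\kappa-12g$, so that $g\le k\le n$.

\medskip
\noindent{\bf Definition.} A {\em station} is a pair $(Q,j)$, where $Q$ is a directed path in $F$, possibly a single vertex, and $j\in[\ell]$ is the {\em level}. Each component of $F$ contains at most $\ell^3$ stations, and there are at most $n\ell^2$ stations in all. For $A,B\subseteq V(G)$, the network $\mathcal N(A,B)$ consists of a source $a$, a sink $b$, all the stations, and the following arcs:

(1) $a\alpha$, if $\alpha$ has level $1$ and its first vertex is in $A$;

(2) $\alpha b$, if the last vertex of $\alpha$ is in $B$;

(3) $\alpha\beta$, if $\alpha$ and $\beta$ lie in different components of $F$, the level of $\beta$ is one more than that of $\alpha$, and the last vertex of $\alpha$ is adjacent in $G$ to the first vertex of $\beta$.
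\medskip

The stations on a path from $a$ to $b$ form a walk in $G$, and this walk contains an $(A,B)$-path. For a flow $x$ from $a$ to $b$, let $|x|$ be its value and $x(\alpha)$ the amount passing through $\alpha$. Call $x$ {\em spread} if $\sum_{\alpha\ni v}x(\alpha)\le1$ for every vertex $v$, and $x(\alpha\beta)\le1/d$ for every arc between two stations.

\begin{lem}\label{lem:flow}
Let $A,B\subseteq V(G)$ have size at least $\kappa$, and let $W\subseteq V(G)\setminus Z$ have size at most $2g$. Then $\mathcal N(A,B)$ has a spread flow of value $k$ that uses no station meeting $W$.
\end{lem}

\begin{proof}
In $G-Z-W$, give capacity $1$ to each vertex, infinite capacity to the edges of $F$, and capacity $1/d$ to the other edges. By the max-flow min-cut theorem, the maximum flow from $A$ to $B$ equals $|S|+e(K)/d$ for some cut $K=(L,S,R)$ that is not crossed by $F$ and satisfies $A\cap R=B\cap L=\emptyset$. If $|S|<\kappa-10g$, then $|L|,|R|\ge\kappa-4g-|S|>g$, and Lemma~\ref{lem:forest} applied to $(L,S\cup W,R)$ gives $e(K)/d>n$. So the maximum flow is at least $\kappa-10g$.

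Decompose this flow into weighted $(A,B)$-paths. The paths with more than $\ell$ vertices have total weight at most $n/\ell\le g$. The paths using an edge outside $F$ with both ends in one component of $F$ have total weight at most $n\ell/d\le g$. Discard both kinds, and scale the total weight down to $k$. Deleting the edges outside $F$ splits each remaining path into consecutive subpaths $Q_1,\ldots,Q_r$. Send its weight along $a,(Q_1,1),\ldots,(Q_r,r),b$. The resulting flow is spread.
\end{proof}

The next lemma shows that a spread flow survives random sampling of the stations.

\begin{lem}\label{lem:thin}
Let $x$ be a spread flow in $\mathcal N(A,B)$. Suppose that the components of $F$, independently of one another, each select a random set of their stations. Let $q(\alpha)$ be the probability that $\alpha$ is selected, and assume that $q(\alpha)\ge\tau$ whenever $x(\alpha)>0$. Put $y(\alpha)=1/q(\alpha)$ if $\alpha$ is selected, and $y(\alpha)=0$ otherwise. Then there is a flow $x'$, depending on the selection, such that
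\[
x'(\alpha)\le x(\alpha)y(\alpha)\qquad\text{and}\qquad x'(\alpha\beta)\le \frac1{d\tau^2}
\]
for all stations $\alpha,\beta$, and such that $|x'|\le|x|$ and $\E|x'|\ge|x|-n^{0.97}$.
\end{lem}

\begin{proof}
Put $y(a)=y(b)=1$. For a station $\alpha$, let
\[
X^-(\alpha)=\sum_\beta x(\beta\alpha)y(\beta)\qquad\text{and}\qquad X^+(\alpha)=\sum_\beta x(\alpha\beta)y(\beta),
\]
where $\beta$ ranges over all nodes. Each of these has mean $x(\alpha)\le1$ and is independent of $y(\alpha)$. Each is a nonnegative constant plus a sum of independent terms in $[0,\ell^3/(d\tau)]$, one for each component of $F$. So each has variance at most $\ell^3/(d\tau)$. It follows that
\[
\Xi=\sum_\alpha y(\alpha)\big(|X^-(\alpha)-x(\alpha)|+|X^+(\alpha)-x(\alpha)|\big)
\]
satisfies $\E\,\Xi\le 2n\ell^2\sqrt{\ell^3/(d\tau)}\le n^{0.955+O(c)}$. Similarly, $X=\sum_\alpha x(a\alpha)y(\alpha)$ has mean $|x|\le n$ and variance at most $n\ell^3/\tau$.

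Give each arc $\alpha\beta$ of the network capacity $x(\alpha\beta)y(\alpha)y(\beta)$. Then replace each station $\alpha$ by an arc of capacity $x(\alpha)y(\alpha)$. The capacity leaving $a$ is $X$. At the nodes other than $a$ and $b$, the absolute differences between incoming and outgoing capacity add up to $\Xi$. Hence the capacity leaving any set of nodes that contains $a$ but not $b$ is at least $X-\Xi$. So some flow $x'$ obeys these capacities and satisfies $\min\{|x|,X-\Xi\}\le|x'|\le|x|$. It has the required properties.
\end{proof}

\begin{lem}\label{lem:sample}
Let $\tau\le p\le1$. Choose each component of $F$ independently with probability $p$, and let $W$ be the set of vertices in the chosen components. If $|A|,|B|\ge\kappa$, then with probability at least $1-n^{-3}$ the graph $G[W]$ has at least $pk-n^{0.98}$ disjoint $(A,B)$-paths.
\end{lem}

\begin{proof}
Let $\nu$ be the maximum number of disjoint $(A,B)$-paths in $G[W]$. Take a spread flow of value $k$ in $\mathcal N(A,B)$, select all stations in the chosen components, and apply Lemma~\ref{lem:thin}. The flow $x'$ yields weighted $(A,B)$-paths in $G[W]$ of total weight $|x'|$, with weight at most $1/p$ through each vertex. By Menger's Theorem, $\nu\ge p|x'|$. So $\E\nu\ge pk-n^{0.97}$. Changing the decision for one component changes $\nu$ by at most $\ell$. The bounded differences inequality gives $\Pr(\nu<\E\nu-n^{0.97})\le\exp(-2n^{0.94}/\ell^2)\le n^{-3}$.
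\end{proof}

We can now prove the two theorems, starting with the shorter argument.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:part}.} Take $\kappa=s+t+14g$, so that $k=s+t+2g$. Colour each component of $F$ independently, red with probability $(s+g)/k$ and blue with probability $(t+g)/k$. Both probabilities are at least $1/\ell\ge\tau$. By Lemma~\ref{lem:sample} and a union bound, there is a colouring in which, for all $u,v\in V(G)$, there are more than $s$ disjoint red $(N(u),N(v))$-paths and more than $t$ disjoint blue ones.

Let $V_1$ consist of $Z$ and the red vertices, and let $V_2$ consist of the blue vertices. Then $|V_1|>s$. If $|S|<s$ and $u,v\in V_1\setminus S$, then some red $(N(u),N(v))$-path avoids $S$, so $u$ and $v$ are connected in $G[V_1]-S$. Thus $G[V_1]$ is $s$-connected, and likewise $G[V_2]$ is $t$-connected. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:sets}.} Take $\kappa=m+13g$, so that $k=m+g$. By repeating pairs, we may assume that there are exactly $k$ pairs $(A_i,B_i)$.

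We first set aside a reservoir. Apply Lemma~\ref{lem:sample} with $p=1/\ell$. Since $|W|\le2g$ with probability at least $1/2$, there is a set $W\subseteq V(G)\setminus Z$ of size at most $2g$ such that $G[W]$ has at least $n/(2\ell^2)$ disjoint $(A_i,B_i)$-paths for every $i$. At least $n/(4\ell^2)$ of these paths have at most $4\ell^2$ vertices. As $4\ell^2n^{0.999}<n/(4\ell^2)$, any collection of at most $n^{0.999}$ pairs can be joined greedily by disjoint paths in $G[W]$. So it suffices to join all but $n^{0.999}$ pairs by disjoint paths in $G-W$.

\medskip
\noindent{\bf Claim~1.} {\sl There are a family $\mathcal S$ of pairwise disjoint stations avoiding $W$, and flows $x_i'$ in $\mathcal N(A_i,B_i)$ for $i\in[k]$ that use only stations of $\mathcal S$, such that
\[
|x_i'|\le k,\qquad \sum_i|x_i'|\ge k(k-n^{0.995}),
\]
and, for all stations $\alpha$ and $\beta$,
\[
\sum_i x_i'(\alpha)\le k,\qquad x_i'(\alpha)\le\frac1\tau,\qquad x_i'(\alpha\beta)\le\frac1{d\tau^2}.
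\]}

\noindent{\em Proof of Claim~1.} Let $x_i$ be the flow given by Lemma~\ref{lem:flow} for $A_i$, $B_i$ and $W$. Put $q(\alpha)=\frac1k\sum_i x_i(\alpha)$. Then $\sum_{\alpha\ni v}q(\alpha)\le1$ for every vertex $v$. By Theorem~\ref{thm:tree}, each component of $F$ can select a random set of pairwise disjoint stations so that $\alpha$ is selected with probability $q(\alpha)$. Let the components do this independently, and let $\mathcal S$ be the set of selected stations.

From a path decomposition of each $x_i$, discard the paths through stations with $q(\alpha)<\tau$. This lowers $\sum_i|x_i|$ by at most $k\tau n\ell^2$. Apply Lemma~\ref{lem:thin} to each remaining flow, with the same selection $\mathcal S$. The resulting flows satisfy $\sum_i x_i'(\alpha)\le kq(\alpha)y(\alpha)\le k$, as well as the other upper bounds. Finally,
\[
\E\sum_i|x_i'|\ge k^2-k\tau n\ell^2-kn^{0.97}\ge k(k-n^{0.995}).
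\]
Any outcome attaining this bound proves Claim~1.
\medskip

For each $i$, define a Markov chain on $\mathcal N(A_i,B_i)$ that starts at $a$ and stops at $b$. Its transition probabilities are
\[
p_i(a,\beta)=\frac{x_i'(a\beta)}{k}\qquad\text{and}\qquad p_i(\alpha,\beta)=\frac{x_i'(\alpha\beta)}{x_i'(\alpha)+\tau}\quad\text{for a station }\alpha .
\]
With the remaining probability the chain dies. By Claim~1, the probability of any single transition into a station is at most $\xi=1/(d\tau^3)$.

By induction on the level, chain $i$ visits a station $\alpha$ with probability at most $x_i'(\alpha)/k$. So it dies at $\alpha$ with probability at most $\tau/k$, and it reaches $b$ with probability at least $(|x_i'|-\tau n\ell^2)/k$. Let $\Lambda_0(\beta)$ be the expected number of chains that visit $\beta$. Then
\[
\Lambda_0(\beta)\le1\ \text{ for every station }\beta,\qquad\text{and}\qquad \Lambda_0(b)\ge k-2n^{0.995}.
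\]
We now run these chains together, in such a way that they never meet.

\medskip
\noindent{\bf Claim~2.} {\sl For all but $n^{0.999}$ indices $i$, one can choose a path from $a$ to $b$ in $\mathcal N(A_i,B_i)$ so that the chosen paths use only stations of $\mathcal S$ and no two share a station.}
\medskip

\noindent{\em Proof of Claim~2.} Place one token for each $i$ at $a$. We move the tokens in rounds $j=1,\ldots,\ell+1$. After round $j$, each token is dead, or is at $b$, or is at a station of level $j$. Let $\beta$ be $b$ or a station of level greater than $j$. Define $\Lambda_j(\beta)$ as the sum, over the living tokens $i$, of the probability that chain $i$ visits $\beta$ when started at the current position of token $i$. We maintain the condition
\begin{equation}\label{eq:load}
\Lambda_j(\beta)\le(1+\tau)^j\quad\text{for every station $\beta$ of level greater than $j$.}
\end{equation}
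It holds for $j=0$. If it ever fails, we kill all tokens.

In round $j$, form a bipartite graph. One class consists of the living tokens not at $b$. The other consists of the stations of level $j$, together with a private copy of $b$ for each token. If token $i$ is at $\alpha$, give the edge $i\beta$ weight $(1+\tau)^{-\ell}p_i(\alpha,\beta)$. The total weight at a station $\beta$ is $(1+\tau)^{-\ell}\Lambda_{j-1}(\beta)\le1$, so this is a fractional matching. Take a random matching from Theorem~\ref{thm:CVZ} with $\gamma=\tau$. Move the matched tokens along it and kill the unmatched ones. Each move is then made with probability $\theta p_i(\alpha,\beta)$, where $\theta=(1-\tau)(1+\tau)^{-\ell}$.

Condition on the earlier rounds, and let $\beta$ be a station of level greater than $j$. Then $\Lambda_j(\beta)$ is a linear function of the matching with coefficients in $[0,\xi]$, and its mean is $\theta\Lambda_{j-1}(\beta)\le(1+\tau)^{j-1}$. Apply Theorem~\ref{thm:CVZ} to $\Lambda_j(\beta)/\xi$ with $\delta=\tau$. The probability that (\ref{eq:load}) fails for $\beta$ is at most
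\[
\exp\big(-\tau^3/(20\xi)\big)=\exp(-n^{0.04}/20).
\]
So the probability that (\ref{eq:load}) ever fails is at most $1/k$.

Before (\ref{eq:load}) is checked, the conditional mean of $\Lambda_j(b)$ is at least $\theta\Lambda_{j-1}(b)$. A failure of (\ref{eq:load}) lowers $\Lambda_j(b)$ by at most $k$. Hence the expected number of tokens at $b$ after the last round is at least
\[
\theta^{\ell+1}\Lambda_0(b)-1\ge\big(1-\tau(\ell+1)^2\big)(k-2n^{0.995})-1\ge k-n^{0.999}.
\]
Two tokens never visit the same station, so Claim~2 follows.
\medskip

The stations of $\mathcal S$ are pairwise disjoint and avoid $W$. So the paths of Claim~2 give disjoint $(A_i,B_i)$-paths in $G-W$ for all but $n^{0.999}$ indices $i$. The other pairs are joined in $G[W]$. \qed

\section{Proof of Lemma~\ref{lem:forest}}\label{sec:forest}
Mader \cite{Ma} proved that, in a minimally $k$-connected graph, the vertices of degree greater than $k$ induce a forest. Our uncrossing arguments are adapted from his. We use a sparse random set of edges to deal with the cuts that are crossed by many edges, and we show that a forest suffices for the others.

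Put $D=\lceil n^{1/5}\rceil$ and $\sigma=D\ell$. Call a cut {\em proper} if both sides have at least $\sigma$ vertices. For cuts $K=(L,S,R)$ and $K'=(L',S',R')$, let $K\wedge K'$ be the cut with left side $L\cap L'$ and right side $R\cup R'$. Let $K\vee K'$ be the cut with left side $L\cup L'$ and right side $R\cap R'$. We need three elementary facts.

\begin{itemize}
\item[(A)] The orders of $K\wedge K'$ and $K\vee K'$ have the same sum as the orders of $K$ and $K'$. An edge crosses at most as many of $K\wedge K',K\vee K'$ as of $K,K'$.

\item[(B)] Let $v\in L\cap L'$ and let $J$ be a set of edges. Suppose that every edge of $J$ crossing $K$ or $K'$ is incident with $v$, and that none crosses both. Then $J$ does not cross $K\vee K'$. Indeed, an edge of $J$ crossing $K\vee K'$ would join $v$ to $R\cap R'$, and so would cross both.

\item[(C)] In a graph with at most $n$ vertices and minimum degree at least $\delta$, let $K=(L,S,R)$ be a proper cut with $e(K)\le Dn$. Then each side has more than $\delta-|S|-g$ vertices. Indeed, each side contains a vertex with at most $Dn/\sigma\le g$ neighbours on the other side.
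\end{itemize}

\noindent{\bf Proof of Lemma~\ref{lem:forest}.} Let $k_1=\kappa-2g$. For a cut $K=(L,S,R)$ of $G$, put $w(K)=|S|+e(K)/D$. Call $K$ {\em cheap} if it is proper and $w(K)<k_1$. By (A),
\begin{equation}\label{eq:sub}
w(K\wedge K')+w(K\vee K')\le w(K)+w(K').
\end{equation}

\noindent{\bf Claim~1.} {\sl Some set $F_0$ of at most $Dn$ edges crosses every cheap cut.}
\medskip

\noindent{\em Proof of Claim~1.} Since $G$ is $\kappa$-connected, $E(G)$ crosses every cheap cut. Let $F_0$ be a minimal set of edges with this property. For each edge of $F_0$, fix a cheap cut that is crossed by this edge and by no other edge of $F_0$. By (C), both sides have more than $g$ vertices. Moving an end of the edge to the middle gives a proper cut not crossed by $F_0$, so this move increases $w$. Hence each end has fewer than $D$ neighbours on the opposite side.

Name the sides so that the left side is no larger than the right side, and say that the left end {\em owns} the edge. It suffices to show that no vertex owns more than $D$ edges. Suppose that $v$ owns $e_1,\ldots,e_{D+1}$, with cuts $K_i=(L_i,S_i,R_i)$. Each $R_i$ has at least $(|V(G)|-k_1)/2$ vertices, while $R_1\cup R_i$ misses at least $\kappa-2D$ neighbours of $v$. Therefore
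\[
|R_1\cap R_i|\ge \kappa-k_1-2D\ge\sigma .
\]

Let $M_j=K_1\wedge\cdots\wedge K_j$. For $j\le D$, the cut $M_j\vee K_{j+1}$ is proper by the last inequality, and $F_0$ does not cross it by (B). So $w(M_j\vee K_{j+1})\ge k_1$. Every $w(K_i)$ is at most $k_1-1/D$, and so (\ref{eq:sub}) and induction give $w(M_j)\le k_1-j/D$ for all $j$. In particular, $w(M_{D+1})<k_1-1$.

The left side of $M_{D+1}$ contains at least $\kappa-k_1-D(D+1)\ge\sigma$ neighbours of $v$. Every edge of $F_0$ crossing $M_{D+1}$ is incident with $v$. So moving $v$ to the middle gives a cheap cut not crossed by $F_0$. This contradiction proves Claim~1.
\medskip

Let $Z_0$ be the set of vertices incident with more than $2D\ell$ edges of $F_0$. Then $|Z_0|\le g$. Let $G_1=G-Z_0$, $F_1=F_0\cap E(G_1)$ and $k_2=\kappa-4g$. Then $G_1$ has minimum degree at least $k_2+3g$. Until the last paragraph of the proof, cuts and neighbourhoods are taken in $G_1$. Call a set of edges {\em robust} if it crosses every proper cut of order less than $k_2$.

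We make the following independent random choices. Let $\Gamma_0$ contain each edge of $G_1$ with probability $2\ell/D$. For each vertex $v$, take $2D\ell$ {\em samples at $v$}, each containing every edge at $v$ with probability $n^{-3/8}$. Let $\Gamma^*$ be the union of $\Gamma_0$ and all the samples. The edges belong to $\Gamma^*$ independently, each with probability at most $n^{-1/6}$.

With probability at least $1-3^n\exp(-2n)$, the set $\Gamma_0$ crosses every cut $K$ with $e(K)\ge gD$. Suppose that this happens. If a proper cut $K$ of order less than $k_2$ is not crossed by $F_1$, then adding $Z_0$ to its middle gives a cut of $G$ that is not cheap. Hence $e(K)\ge gD$. It follows that $F_1\cup\Gamma_0$ is robust.

We now delete edges from $F_1$ and add samples to $\Gamma_0$. Suppose that $F\subseteq F_1$ and $\Gamma\supseteq\Gamma_0$ are such that $F\cup\Gamma$ is robust. A {\em witness} for $uv\in F$ is a proper cut of order less than $k_2$ that is not crossed by $(F\setminus\{uv\})\cup\Gamma$. It is crossed by $uv$. As it is not crossed by $\Gamma_0$, fact (C) shows that both sides have more than $2g$ vertices. Moving $u$ to the middle gives a proper cut not crossed by $F\cup\Gamma$. So every witness has order exactly $k_2-1$. A witness is {\em firm} if each of $u$ and $v$ has at most $g$ neighbours on the opposite side.

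Start with $F=F_1$ and $\Gamma=\Gamma_0$. As long as some edge $uv\in F$ has no firm witness, delete it from $F$, and add to $\Gamma$ one unused sample at $u$ and one unused sample at $v$. A sample is revealed only when it is used. There are enough samples, by the choice of $Z_0$.

\medskip
\noindent{\bf Claim~2.} {\sl With probability $1-o(1)$, the set $F\cup\Gamma$ stays robust throughout this process.}
\medskip

\noindent{\em Proof of Claim~2.} Consider a step in which $uv$ is deleted, and condition on the earlier steps. We have to show that the two new samples cross every witness for $uv$.

Fix sets $U$ and $U'$ of $\sigma$ vertices each. Let $\mathcal L$ be the family of witnesses with $U\cup\{u\}$ on the left and $U'\cup\{v\}$ on the right, and assume that $\mathcal L\ne\emptyset$. If $K,K'\in\mathcal L$, then $K\wedge K'$ and $K\vee K'$ are proper and are not crossed by $(F\setminus\{uv\})\cup\Gamma$. So each has order at least $k_2-1$. By (A), both have order exactly $k_2-1$. Thus $\mathcal L$ is closed under $\wedge$ and $\vee$.

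Form a bipartite graph on disjoint copies of $N(u)\setminus\{v\}$ and $N(v)\setminus\{u\}$. Join $x$ to $y$ if every cut in $\mathcal L$ has $x$ on the right or $y$ on the left. Suppose that this graph has a vertex cover with fewer than $g$ vertices. Let $X$ and $Y$ be what remains of the two classes when the cover is removed; both are nonempty. For $x\in X$ and $y\in Y$, choose $K_{xy}\in\mathcal L$ in which $x$ is not on the right and $y$ is not on the left. The cut
\[
\bigvee_{x\in X}\ \bigwedge_{y\in Y}K_{xy}
\]
belongs to $\mathcal L$. It has no vertex of $X$ on the right and no vertex of $Y$ on the left. So it is a firm witness, contrary to the choice of $uv$.

By K\"onig's Theorem, the bipartite graph has a matching of size $g$. If, for some edge $xy$ of this matching, the sample at $u$ contains $ux$ and the sample at $v$ contains $vy$, then every cut in $\mathcal L$ is crossed. This fails with probability at most $(1-n^{-3/4})^g$. There are at most $n^{2\sigma}$ choices of $(U,U')$ and at most $Dn$ steps. Since $Dn\cdot n^{2\sigma}\exp(-gn^{-3/4})=o(1)$, Claim~2 follows.
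\medskip

From now on, $F$ and $\Gamma$ denote the final sets. So every edge of $F$ has a firm witness, and $\Gamma\subseteq\Gamma^*$.

\medskip
\noindent{\bf Claim~3.} {\sl If the event of Claim~2 holds, then $F$ contains no cycle.}
\medskip

\noindent{\em Proof of Claim~3.} Suppose that $v_1\ldots v_r$ is a cycle in $F$, with indices modulo $r$. Let $(L_i,S_i,R_i)$ be a firm witness for $v_iv_{i+1}$ with $v_i\in L_i$. Fix $i$, and put
\[
K=(R_{i-1},S_{i-1},L_{i-1})\qquad\text{and}\qquad K'=(L_i,S_i,R_i).
\]
Both cuts have $v_i$ on the left. By firmness, $v_i$ has at least $k_2+g$ neighbours outside $L_{i-1}\cup R_i$.

Assume that $|L_{i-1}\cap R_i|\ge\sigma$. Then $K\vee K'$ is proper, and $F\cup\Gamma$ does not cross it by (B). So it has order at least $k_2$, and $K\wedge K'$ has order at most $k_2-2$ by (A). The left side of $K\wedge K'$ therefore contains more than $g$ neighbours of $v_i$. Moving $v_i$ to the middle of $K\wedge K'$ gives a proper cut of order less than $k_2$ that is not crossed by $F\cup\Gamma$. This contradicts robustness.

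Hence $|L_{i-1}\cap R_i|<\sigma$, and
\[
|L_{i-1}|+|R_i|<|V(G_1)|-(k_2+g)+\sigma<|V(G_1)|-(k_2-1)=|L_i|+|R_i|.
\]
So $|L_{i-1}|<|L_i|$ for every $i$, which is impossible on a cycle. This proves Claim~3.
\medskip

It remains to show that the random edges contribute little to cuts with few crossing edges. There are too many cuts for a direct union bound. We therefore encode each cut by a small set, in the manner of Kleitman and Winston \cite{KW}.

\medskip
\noindent{\bf Claim~4.} {\sl With probability $1-o(1)$, for every cut $K$ with $e(K)\le dn$, some set of at most $3g$ vertices meets all edges of $\Gamma^*$ that cross $K$.}
\medskip

\noindent{\em Proof of Claim~4.} For $T\subseteq V(G_1)$, let $R_T$ be the set of vertices with no neighbour in $T$. Let $L_T$ be the set of vertices with at most $16d\ell^2$ neighbours in $R_T$. Let $E_T$ be the set of edges $xy$ with $x\in L_T$ and $y\in R_T$. Then $|E_T|\le16d\ell^2n$, so $\E|E_T\cap\Gamma^*|\le g/6$. By Chernoff's bound, $|E_T\cap\Gamma^*|\ge g$ with probability at most $2^{-g}$. There are $2^{o(g)}$ sets $T$ of size at most $g/d$. So, with probability $1-o(1)$, all of them satisfy $|E_T\cap\Gamma^*|<g$.

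Let $K=(L,S,R)$ satisfy $e(K)\le dn$. Choose $T\subseteq L$ by taking each vertex with probability $\rho=1/(4d\ell)$. Then $\E|T|\le\rho n$ and $\E|R\setminus R_T|\le\rho dn$. The expected number of adjacent pairs $(x,y)\in L\times R_T$ is
\[
\sum_{y}|N(y)\cap L|\,(1-\rho)^{|N(y)\cap L|}\le n/\rho .
\]
By Markov's inequality, there is a choice of $T$ for which each of these three quantities is at most four times its bound. For this $T$ we have $|T|\le g/d$ and $|R\setminus R_T|\le g$, and there are at most $16d\ell n$ adjacent pairs in $L\times R_T$. The last bound gives $|L\setminus L_T|\le g$. The required set consists of $L\setminus L_T$, $R\setminus R_T$, and one end of each edge of $E_T\cap\Gamma^*$. This proves Claim~4.
\medskip

Fix an outcome in which all the above events hold, and regard $F$ as a spanning forest of $G_1$. Root its components. While some vertex has at least $\ell$ proper descendants, delete a lowest such vertex and set its descendants aside. This deletes a set $Z_1$ of at most $n/\ell\le g$ vertices, and every component of $F-Z_1$ has at most $\ell$ vertices.

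We check (ii) for $Z=Z_0\cup Z_1$ and the forest $F-Z_1$. Suppose that a cut $(L,S,R)$ of $G-Z$ violates it. Then $K=(L,S\cup Z_1,R)$ is a proper cut of $G_1$ of order less than $k_2-3g$. It is not crossed by $F$, and $e(K)\le dn\le Dn$. By (C), both sides have more than $5g$ vertices. Move the set given by Claim~4 to the middle of $K$. The result is a proper cut of order less than $k_2$ that is not crossed by $F\cup\Gamma$. This contradicts robustness, and the lemma is proved. \qed

\end{document}
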